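\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{Narrow Proofs May Need the Full Exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formula over $n$ variables that is refutable in resolution in width $w$ has a refutation of size at most $(2en/w)^w$. We show that for all $3\le w\le n$ there are such $3$-CNF formulas requiring size $(\Omega(n/w))^w$, however wide the refutation is allowed to be. The same bound holds for Sherali-Adams, and for Lasserre when squares are multiplied out. For polynomial calculus resolution over any field we obtain $(n/w^{O(1)})^w$. For every fixed $w\ge3$ the worst-case size is therefore $\Theta(n^w)$ in all four systems. This closes the gap in the exponent left open by Atserias, Lauria and Nordstr\"om.
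\end{abstract}

\section{Introduction}

A simple way to bound the size of a resolution refutation is to bound its width. There are at most $(2en/w)^w$ clauses of width at most $w$ over $n$ variables, and none needs to be derived twice. This count ignores both the structure of the formula and the shortcuts that wider clauses or stronger proof systems might offer. In this paper we determine how much it gives away.

\subsection{Background}

Ben-Sasson and Wigderson~\cite{BW} showed that formulas with short refutations have fairly narrow ones. In the other direction, Atserias, Lauria and Nordstr\"om~\cite{ALN} constructed $3$-CNF formulas that are refutable in width $O(w)$ and require size $n^{\Omega(w)}$ in resolution, polynomial calculus resolution (PCR) and Sherali-Adams, for $w=O(n^c)$ with $c<1/2$. For constant width $w$ their resolution bound is about $n^{w/4}$, or about $n^{w/2}$ for $4$-CNF formulas, and their PCR exponent is half as large. They asked whether the gap to $n^w$ can be closed. Lauria and Nordstr\"om~\cite{LN} extended the $n^{\Omega(w)}$ bound to Lasserre (sums-of-squares) proofs for $w\le n^\delta$, with a smaller constant in the exponent.

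Nearly optimal exponents are known for two related questions. Berkholz~\cite{Ber} gave $3$-CNF formulas whose width-$w$ refutations need size $\Omega(n^{w-1})$, but these formulas have refutations of constant size in width $w+1$. The lifting theorem of de Rezende et al.~\cite{dR} relates the size of refuting a lifted formula almost exactly to width, but this is the width of refuting the formula before lifting.

\subsection{Our results}

We prove that the counting bound is tight up to the constant in the base, throughout the range of $w$.

\begin{theorem}\label{main}
There is a constant $\gamma>0$ such that for all integers $3\le w\le n$ there is a $3$-CNF formula $F$ with at most $n$ variables and $O(n^2)$ clauses with the following properties.
\begin{enumerate}
\item $F$ has a resolution refutation that simultaneously has width at most $w$, clause space $O(w)$ and size $n^{O(w)}$.
\item Every resolution, Sherali-Adams or Lasserre refutation of $F$ has size at least $(\gamma n/w)^w$.
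\end{enumerate}
\end{theorem}

There is no restriction on the width, degree or coefficients of the refutations in the second item. Lasserre size is measured after multiplying out the squares, as specified in Section~\ref{prelim}. The condition $w\ge3$ is necessary, since unsatisfiable $2$-CNF formulas have refutations of size $O(n)$. For PCR we obtain the same exponent with a smaller base.

\begin{theorem}\label{pcr}
There is a constant $C$ such that for all integers $3\le w\le n$ there is a $3$-CNF formula with at most $n$ variables and $O(n^2)$ clauses that is refutable in resolution in width $w$, and all of whose PCR refutations, over any field, contain at least $(n/w^C)^w$ distinct monomials.
\end{theorem}

For constant width a single family serves all four systems.

\begin{theorem}\label{fixed}
For every fixed $w\ge3$ there are $3$-CNF formulas $F_n$ over at most $n$ variables, refutable in resolution in width $w$, whose minimum refutation size is $\Theta(n^w)$ in each of resolution, PCR over any field, Sherali-Adams and Lasserre.
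\end{theorem}

\subsection{Discussion of proof techniques}

The overall plan is that of~\cite{AMO,ALN,LN}. We enlarge a small hard problem and show that a random restriction turns any short refutation into one that never mentions enough of that problem at once. To get exponent $w$, each of the $w$ literals held by the narrow refutation must contribute a factor of about $n/w$ to the lower bound. The refutation in~\cite{ALN} spends two literals on each factor.

We attach the values of the small problem to integer counters, written in a variant of the order encoding from SAT solving~\cite{TTKB}. The narrow refutation stores only an \emph{upper} bound on each of $w$ counters. Their sum is known to be at least $c$, from a unit clause derived earlier, so upper bounds adding up to $c$ determine all of them. A violated constraint then shows that the sum is at least $c+1$, and the argument is repeated. On the other hand, a conjunction of any width confines each counter to an interval, and can depend on the attached value only if the counter is near an endpoint. For $w$ linearly independent counters this is very unlikely.

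Two further points are needed to avoid an additive loss in the exponent. First, there is no spare literal with which to search for the last value. We read this value from the low-order part of a counter, and arrange that three values are shared by three counters of total rank two, each of which knows only two of them. Second, the small problem must be hard for \emph{exactly} $w$ of its variables. We use Tseitin systems~\cite{Tse} in the vertex-based form of~\cite{CFI}. Their graph consists of $w+1$ central vertices with a constant number of expanders attached. For PCR, and for Lasserre when $w$ is small, we instead add noise to the edges of a clique.

\subsection{Outline of this paper}

Section~\ref{prelim} fixes definitions. Section~\ref{res} constructs the formulas and proves Theorem~\ref{main} for resolution. The other proof systems are treated in Section~\ref{alg}, and Section~\ref{concl} lists what remains open.

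\section{Preliminaries}\label{prelim}

\paragraph{Proof systems.}
\emph{Resolution} derives $A\lor B$ from $A\lor x$ and $B\lor\overline x$, and allows weakening. The \emph{size} of a refutation is its number of clauses. Its \emph{width} is the largest number of literals in any of them, axioms included, and its \emph{clause space} is the largest number of clauses that must be kept at one time.

\emph{PCR} operates on polynomials over a field $\F$ in twin variables $x,\overline x$. It starts from $x^2-x$, from $1-x-\overline x$, and from the monomials that take value $1$ exactly when a clause of the formula is false. It derives $1$ by linear combinations and multiplications by variables. Size is the total number of terms.

A \emph{Lasserre} refutation is an identity of real polynomials in twin variables
\begin{equation}\label{sos}
\sum_k \alpha_k M_k Q_k^2 P_k=-1 .
\end{equation}
Here $\alpha_k>0$, $M_k$ is a product of factors $y$ and $1-y$ for variables $y$, and $Q_k\ne0$ is arbitrary. The factor $P_k$ is $1$, or $\pm(y^2-y)$, or $\pm(1-x-\overline x)$, or the sum of the literals of a clause minus $1$. A \emph{Sherali-Adams} refutation is one in which all $Q_k=1$. Size is the total number of terms in the expanded summands. We count the terms of a square before any cancellation, and use only that the size is at least
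\begin{equation}\label{measure}
\sum_k\bigl|\{M'M'' : M',M''\text{ are monomials of }Q_k\}\bigr| .
\end{equation}
For Sherali-Adams this is just the number of summands.

A resolution refutation of width $w$ and size $S$ translates into PCR and into Sherali-Adams with twin variables in size $O(w^2S)$~\cite[Section~4]{ALN}. So width $w$ implies size $(O(n/w))^w$ in all four systems.

By a \emph{conjunction} we mean a conjunction of literals, identified with its $0/1$-valued indicator. On Boolean assignments every monomial, and every $M_k$, is a conjunction.

We describe narrow refutations by the game of~\cite{Pud,AD}. A prosecutor keeps a record of literals. In each round he queries a variable, records the answer, and erases any literals he likes. He wins when the record falsifies an axiom. If he can force a win while keeping at most $w\ge3$ literals at the end of each round, then the negations of his records form a width-$w$ refutation of the given $3$-CNF formula.

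\paragraph{Constraint systems.}
A \emph{constraint system} $\Gamma$ consists of a graph $H$, whose vertices we call \emph{atoms}, a domain $D_u=\{0,\dots,|D_u|-1\}$ for each atom $u$, and a set of permitted pairs in $D_u\times D_v$ for each edge $uv$. We require that on each edge every value of either endpoint occurs in a permitted pair. This gives the following extension property.
\begin{itemize}
\item[(E)] An assignment to a set $X$ of atoms that satisfies the constraints inside $X$ extends to a total assignment satisfying any one prescribed constraint.
\end{itemize}
We write $q$ for the largest domain size.

A \emph{$w$-layout} of $H$ designates four \emph{special} atoms $r,a,b,o$, the others being \emph{ordinary}, and gives a rooted tree decomposition of $H-\{r,a,b,o\}$. The root bag must have $w-3$ atoms, all other bags must have at most $w-4$ atoms, and adjacent bags must differ in exactly one atom. For instance, the clique $K_{w+1}$ has a $w$-layout with a single node.

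Let $H$ have minimum degree at least $2$, and let $G$ be a finite abelian group. Fix charges $c_u\in G$ for the atoms and nonempty \emph{noise sets} $A_e\subseteq G$ for the edges. In the corresponding \emph{Tseitin system}, the values of $u$ are the tuples $(y_{u,e})_{e\ni u}$ over $G$ with sum $c_u$, and the edge $e=uv$ requires $y_{u,e}+y_{v,e}\in A_e$. The system is unsatisfiable if $\sum_u c_u\notin\sum_e A_e$. The \emph{parity system} on $H$ is the case where $G=\Z_2$, all $A_e=\{0\}$, and $\sum_uc_u=1$.

\section{Upper and lower bounds in resolution}\label{res}

In this section we turn any unsatisfiable constraint system $\Gamma$ with a $w$-layout into a $3$-CNF formula refutable in width $w$. We then prove the restriction lemma on which all our lower bounds rest, and apply it to resolution.

\subsection{Definition of the formula}

Extend the layout to a tree $T$ as follows. Above its root put a path whose bags grow, one atom at a time, from the empty set to the root bag. Then add a new symbol $p$ to every bag of the original layout. The ordinary atoms and $p$ are called \emph{items}, and $B_\tau$ is the bag of node $\tau$. Adjacent bags still differ in one item.

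Fix an integer $m\ge1$. A \emph{seed} $\omega$ gives values in $\{0,\dots,m-1\}$ to parameters $t$, $g$, and $\ell_u$ for each item $u$. A seed and a total assignment $\alpha$ to the atoms determine an integer \emph{level} and a \emph{label} for each of the following \emph{counters}. The last column lists the atoms on which these depend; we say that the counter \emph{sees} them.
\begin{center}
\begin{tabular}{llll}
counter & level & label & sees\\ \hline
$u$, an ordinary atom & $\ell_u$ & $\alpha(u)$ & $u$\\
$p$ & $\ell_p$ & $(\alpha(a),\alpha(b))$ & $a,b$\\
$p_a$ & $|D_o|g+\alpha(o)$ & $\alpha(a)$ & $a,o$\\
$p_b$ & $\ell_p-|D_o|g-\alpha(o)$ & $\alpha(b)$ & $b,o$\\
$s_\tau$, for $\tau\in T$ & $t-\sum_{u\in B_\tau}\ell_u$ & $\alpha(r)$ & $r$
\end{tabular}
\end{center}
The counters \emph{active at $\tau$} are $s_\tau$, the ordinary atoms in $B_\tau$, and also $p_a$ and $p_b$ if $p\in B_\tau$. Their levels add up to $t$. By the definition of a layout, at most $w$ counters are active at any node, and at most $w-2$ at a node that has a child with a larger bag.

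A level $i$ of $p_a$ specifies the value $i\bmod|D_o|$ for $o$, and labels specify values for the other atoms. Assign each edge $e$ of $H$ to a node of the original layout whose bag contains its ordinary endpoints. Choose two distinct counters $x_e,y_e$, active at this node, whose levels and labels specify both endpoints of $e$. Add a counter $z_e$ with a constant label, whose level is the sum of the levels of $x_e$ and $y_e$. It sees $o$ if exactly one of $x_e,y_e$ is in $\{p_a,p_b\}$, and sees nothing otherwise. Let $\kappa$ be the total number of counters.

The levels satisfy three kinds of equations, which we call \emph{sums}:
\[
s_\tau=s_{\tau'}+u\quad(\tau,\tau'\text{ adjacent},\ B_{\tau'}\setminus B_\tau=\{u\}),\qquad p=p_a+p_b,\qquad z_e=x_e+y_e .
\]

Fix a nonempty set $\Omega$ of seeds, forming a fraction $\theta$ of all seeds. The \emph{range} of a counter is the least interval containing its levels for all $\omega\in\Omega$ and all $\alpha$. Order the labels of each counter arbitrarily. For each counter $x$, integer \emph{index} $i$ and label $\lambda$ we have two variables, with the following intended meanings:
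\begin{align*}
[x\le i,\lambda]&:\quad (\text{level},\text{label})\text{ is lexicographically at most }(i,\lambda);\\
\pt{x,i,\lambda}&:\quad \text{level}<i,\text{ or }(\text{level},\text{label})=(i,\lambda).
\end{align*}
Both stand for the constant true if $i$ is above the range of $x$, and for false if $i$ is below it. We write $[x\le i]$ for $[x\le i,\lambda]$ with $\lambda$ the last label. We write $[x<i,\lambda]$ for $[x\le i',\lambda']$, where $(i',\lambda')$ is the lexicographic predecessor of $(i,\lambda)$.

The formula $F=F(\Gamma,m,\Omega)$ consists of the following clauses, for all integers $i,j$ and all labels, with constants simplified away. For every counter $x$ we have
\begin{align}
[x\le i,\lambda]\land\neg[x<i,\lambda]&\to\pt{x,i,\lambda},\tag{A1}\\
\pt{x,i,\lambda}&\to[x\le i].\tag{A2}
\end{align}
For every sum $z=x+y$ we have
\begin{align}
[x\le i]\land[y\le j]&\to[z\le i+j],\tag{A3}\\
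[z\le i+j]\land\neg[y\le j]&\to[x\le i-1].\tag{A4}
\end{align}
For every sum $s=s'+u$ of the first kind we have
\begin{align}
\pt{u,i,\lambda}\land\pt{s',j,\rho}&\to\pt{s,i+j,\rho},\tag{A5}\\
\pt{s,i+j,\rho}\land\neg[u<i,\lambda]&\to\pt{s',j,\rho}.\tag{A6}
\end{align}
For the sum $p=p_a+p_b$ we have
\begin{align}
\pt{p,i+j,(\lambda,\lambda')}\land\neg\pt{p_b,j,\lambda'}&\to[p_a\le i-1],\tag{A7}\\
\pt{p,i+j,(\lambda,\lambda')}\land\neg[p_b\le j]&\to\pt{p_a,i-1,\lambda}.\tag{A8}
\end{align}
Finally, whenever $(i,\lambda)$ for $x_e$ and $(j,\lambda')$ for $y_e$ specify values that violate $e$, we have
\begin{equation}
\pt{x_e,i,\lambda}\land\pt{y_e,j,\lambda'}\to[z_e\le i+j-1].\tag{A9}
\end{equation}

\begin{lemma}\label{count}
There is a set $\Omega$ with $\theta\ge2^{-\kappa}$ for which $F$ has at most $N=6\kappa q^3m$ variables. If $\Omega$ contains all seeds, then $F$ has at most $N=6\kappa q^3wm$ variables. In both cases $F$ has $O(N^2)$ clauses.
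\end{lemma}

\begin{proof}
Classify the seeds by the vector $(\lfloor\mathrm{level}(s_\tau)/m\rfloor)_{\tau\in T}$. The entry at the root is $0$. Along each edge of $T$ the entry changes by at most $1$, in a known direction. So there are at most $2^\kappa$ classes, and we let $\Omega$ be a largest one. Each $s_\tau$ then has a range of length at most $m$, and every range has length at most $3qm$. If $\Omega$ contains all seeds, every range has length at most $3qwm$.

A counter has at most $q^2$ labels, which gives the bounds on variables. A clause with at least two variables is determined by its type, a counter or sum, at most $q^3$ choices of labels, and at most two indices that lie in their ranges. There are at most $2N+1$ other clauses.
\end{proof}

\subsection{Proof of the upper bound}

\begin{lemma}\label{upper}
If $T$ has height $h$, then $F$ has a resolution refutation of width at most $w$, clause space $O(h)$ and size $N^{O(h)}$.
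\end{lemma}

\begin{proof}
We give a strategy for the prosecutor. A query to a constant is answered by its value. If the premises of an axiom are on record, he can \emph{infer} its conclusion by querying it, since the answer false lets him win. He may erase premises in the same round. He uses three further procedures. Each terminates, because it keeps lowering a bound and a constant false is never recorded.

\emph{Splitting.} For a sum $z=x+y$, this replaces $[z\le k]$ by $[x\le i]$ and $[y\le k-i]$ for some $i$. Start with $i$ above the range of $x$. Holding $[z\le k]$ and $[x\le i]$, query $[y\le k-i]$. If it is true, erase $[z\le k]$ and stop. Otherwise erase $[x\le i]$, trade the answer for $[x\le i-1]$ by (A4), and repeat. At most two literals are kept.

\emph{Introducing an item.} For a sum $s=s'+u$ of the first kind, this replaces $\pt{s,k,\rho}$ by $\pt{u,i,\lambda}$ and $\pt{s',k-i,\rho}$ for some $i,\lambda$. Start with $[u\le i,\lambda]$ for $i$ above the range. Query $[u<i,\lambda]$, and as long as the answer is true let it replace the previous bound. At the first answer false, keep both literals. Trade $[u\le i,\lambda]$ for $\pt{u,i,\lambda}$ by (A1). Then trade the other two literals for $\pt{s',k-i,\rho}$ by (A6). At most three literals are kept.

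\emph{Unpacking.} This replaces $\pt{p,k,(\lambda,\lambda')}$ by one of the pairs
\[
\pt{p_a,i,\lambda},\ \pt{p_b,k-i,\lambda'}\qquad\text{or}\qquad[p_a\le i-1],\ [p_b\le k-i].
\]
Start with $i$ above the range of $p_a$. Holding the literal of $p$ and $\pt{p_a,i,\lambda}$, query $\pt{p_b,k-i,\lambda'}$. If it is true, stop with the first pair. Otherwise erase $\pt{p_a,i,\lambda}$, trade the answer for $[p_a\le i-1]$ by (A7), and query $[p_b\le k-i]$. If this is true, stop with the second pair. Otherwise erase $[p_a\le i-1]$, trade the answer for $\pt{p_a,i-1,\lambda}$ by (A8), and repeat. At most two literals are kept.

Let $s_0$ be the counter of the root of $T$. \emph{Phase $c$} starts from the record $\{[s_0\le c]\}$ and ends in a win or in the record $\{[s_0\le c-1]\}$. The prosecutor first runs down through the labels of $s_0$ at index $c$, as when introducing an item. He either reaches $[s_0\le c-1]$, which ends the phase, or obtains some $\pt{s_0,c,\rho}$ by (A1).

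He now descends $T$. At a node $\tau$ his record has one literal $\pt{x,i_x,\lambda_x}$ for each active counter $x$, with $\sum_x i_x=c$. He maintains that the values specified by the record cannot be extended to satisfy all constraints assigned to the subtree of $\tau$. This holds at the root because $\Gamma$ is unsatisfiable.

Suppose that these values violate no constraint assigned to $\tau$ itself. An atom that occurs in the subtrees of two children of $\tau$ already has a value, so satisfying extensions for all the children could be combined. Hence the invariant holds for some child, and he moves there. If the child's bag lacks an item, that item does not occur below it, and he removes it by (A5). If the child's bag has a new item, he introduces it, and unpacks it if it is $p$. There is room for this, since he starts with at most $w-2$ literals. Whatever values he learns, the invariant is preserved.

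The descent stops in one of two ways: unpacking returns the second pair, or the values violate an edge $e$ assigned to the current node. In the latter case he trades the literals of $x_e$ and $y_e$ for a bound on $z_e$ by (A9), and splits this bound. In either case, after applying (A2), he holds one literal $[x\le i_x]$ for each active counter, now with $\sum_xi_x=c-1$.

He carries a record of this form back to the root. He uses (A3) where the parent's bag is smaller (twice for the item $p$), and splits $s_\tau$ where it is larger. He arrives with $[s_0\le c-1]$ and has never kept more than $w$ literals.

Phase $c$ is thus a tree-like width-$w$ derivation of $\neg[s_0\le c]$ from $F$ and $\neg[s_0\le c-1]$. The latter clause is not needed when $c-1$ is below the range of $s_0$, and the former is empty when $c$ is above it. Concatenating the phases gives a refutation.

Since $h\ge w-2$, any play of a phase consists of $O(h)$ inferences and procedures. Every query within a procedure has an answer that ends the procedure, so its query tree is a path with $O(N)$ exits. Such a path can be processed from its far end while keeping one clause. Each procedure therefore adds $O(1)$ to the space and multiplies the size by $O(N)$.
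\end{proof}

\subsection{Proof of the lower bound for resolution}

Fix $\omega\in\Omega$ and give the variables their intended meanings. Each variable becomes a Boolean function of $\alpha$. The axioms (A1)--(A4) are then true for all $\alpha$. An instance of (A5)--(A9) could fail only if the bounds on levels in its premises were all tight, and then the labels are those named in the premises. This makes (A5)--(A8) true, and for (A9) it means that $\alpha$ violates $e$. Thus:
\begin{itemize}
\item[(S)] For each clause of $F$ there is one constraint of $\Gamma$ such that the clause is true for every $\alpha$ satisfying that constraint.
\end{itemize}

The \emph{scope} of a variable is empty if it has become constant, and is otherwise the set of atoms seen by its counter. The scope of a conjunction is the union of the scopes of its variables. A conjunction is \emph{dead} if one of its literals is false for all $\alpha$. It is \emph{tame} if it is dead or its scope has at most $w$ atoms.

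\begin{lemma}\label{restrict}
For uniformly random $\omega\in\Omega$, any fixed conjunction $M$ fails to be tame with probability at most
\[
\delta=\frac1\theta\binom\kappa w\Bigl(\frac{4q}{m}\Bigr)^w .
\]
Hence any family of fewer than $1/\delta$ conjunctions is made tame by some $\omega\in\Omega$.
\end{lemma}

\begin{proof}
The \emph{base} of a counter $x$ is its level when $\alpha(o)=0$. It is a linear form in $\omega$, and differs from the level by less than $q$. Let $i^+$ be the least index of a positive literal of $x$ in $M$, and $i^-$ the greatest index of a negative one. They are $+\infty$ and $-\infty$, respectively, if there is no such literal. Call $x$ \emph{close} if its base is at distance less than $q$ from $i^+$ or $i^-$.

A variable of index $i$ is true when the level is below $i$ and false when the level is above $i$. Suppose that $x$ is not close. If its base is above $i^+$ or below $i^-$, then $M$ is dead. Otherwise all literals of $x$ in $M$ are constantly true. So if $M$ is not tame, the close counters together see at least $w+1$ atoms.

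We claim that their bases then span a space of dimension at least $w$. Order the parameters with the $\ell_u$ first, then $t$, then $g$. Say that a parameter \emph{leads} if it is the last parameter occurring in some form of the span. The dimension is at least the number of leading parameters. If an ordinary atom $u$ is seen then $\ell_u$ leads, if $r$ is seen then $t$ leads, and if $o$ is seen then $g$ leads. If both $a$ and $b$ are seen, then either $p$ is close or both $p_a$ and $p_b$ are, and so $\ell_p$ leads. The number of leading parameters is therefore at least the number of atoms seen minus one, as claimed.

Now fix $w$ counters with linearly independent bases. A uniformly random seed gives these bases any prescribed values with probability at most $m^{-w}$, as one sees by fixing the parameters outside a nonsingular $w\times w$ minor. Each counter is close for at most $4q$ values of its base. Sum over the choices of counters and values. Conditioning on $\Omega$ costs a factor of at most $1/\theta$.
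\end{proof}

It remains to find systems for which tame refutations do not exist. \emph{Local distributions} for $\Gamma$ are distributions $\mu_X$ on assignments to $X$, for all sets $X$ of at most $w$ atoms, with two properties. Each $\mu_X$ is supported on assignments satisfying the constraints inside $X$, and its marginal on any $Y\subseteq X$ is $\mu_Y$.

They define a linear functional $L$ on the span of the real functions that depend on at most $w$ atoms, with $L(f)=\E_{\mu_X}f$ whenever $f$ depends only on $X$. Indeed, the indicators of partial assignments that avoid the value $0$ are linearly independent, and those with domain inside $X$ span the functions of $X$. Define $L$ on these indicators and use the marginal property. We have $L(1)=1$, and by (S) and (E),
\begin{equation}\label{zero}
L(M)=0\quad\text{if $M$ is tame and contains the negation of a clause of $F$.}
\end{equation}

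\begin{lemma}\label{reslb}
If $\Gamma$ has local distributions, then every resolution refutation of $F$ has size at least $1/(3\delta)$.
\end{lemma}

\begin{proof}
For each clause $A$ of the refutation take the conjunction $\neg A$. If $A$ is a resolvent on $x$, take also $\neg A\land x$ and $\neg A\land\overline x$. If the refutation is smaller than claimed, some $\omega$ makes all these tame.

If a tame conjunction $M$ contains a tame conjunction $M'$ with $L(M')=0$, then $L(M)=0$. For either $M$ is dead, or $0\le M\le M'$ as functions of the scope of $M$. Together with \eqref{zero} and $L(\neg A)=L(\neg A\land x)+L(\neg A\land\overline x)$, this gives $L(\neg A)=0$ for every clause by induction. For the empty clause it reads $L(1)=0$, a contradiction.
\end{proof}

Following~\cite{ST}, a \emph{haven} in $H$ chooses a component $\beta(X)$ of $H-X$ for every set $X$ of at most $w$ atoms, so that $\beta(X)\subseteq\beta(Y)$ whenever $Y\subseteq X$. We call it \emph{strong} if any three of the chosen components have a common atom. The next lemma is a standard use of havens; compare~\cite{CFI,ABD}.

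\begin{lemma}\label{haven}
The parity system on a connected graph with a haven has local distributions.
\end{lemma}

\begin{proof}
For an atom $z$, let $\pi_z$ be uniform on the labellings of the edges by $\Z_2$ that have sum $c_u$ at every atom $u\ne z$. These form a coset of the cycle space. For $z\in\beta(X)$, such a labelling gives an assignment to $X$ satisfying the constraints inside $X$; let $\mu_X$ be its distribution. Flipping the edges of a path from $z$ to $z'$ in $\beta(X)$ carries $\pi_z$ to $\pi_{z'}$ and changes no edge meeting $X$. So $\mu_X$ does not depend on $z$. For $Y\subseteq X$ the same $z$ can be used for both sets, which gives the marginal property.
\end{proof}

\begin{lemma}\label{graph}
There are constants $\Delta$ and $w_0$ such that for every $w\ge3$ there is a connected graph with $O(w)$ atoms and degrees between $2$ and $\Delta$ that has a haven and a $w$-layout with $O(w)$ nodes. For $w\ge w_0$ the haven is strong.
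\end{lemma}

\begin{proof}
For $w<w_0$ take $K_{w+1}$ and let $\beta(X)$ be the complement of $X$.

For larger $w$ we use expanders (see~\cite{HLW}). There is a constant $0<\eta\le1$ and, for each $k$, a bounded-degree graph on $k$ vertices in which every set $U$ of at most $k/2$ vertices has at least $\eta|U|$ neighbours outside $U$. Put $D=\lceil4/\eta\rceil$. After deleting any $x$ vertices, the largest component has at least $k-Dx$ vertices. This is trivial unless $x<\eta k/4$. In that case no union of components has size in $[k/4,k/2]$, so one component has more than $k/2$ vertices, and the others together have at most $x/\eta$.

Let $R=30D+30$ and $w_0=6R+3$. Take $w+1$ atoms called \emph{centres}, four of them special, and disjoint sets $S_1,\dots,S_R$ of six ordinary centres each. For each $i\le R$ add an expander on $w-5$ new atoms, called \emph{side $i$}, and join it by a perfect matching to the centres outside $S_i$.

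The root bag of the layout consists of the ordinary centres, and there is one branch for each side. Branch $i$ first deletes the atoms of $S_i$. Then, for each remaining centre, it adds the matched atom of side $i$ and deletes the centre if it is ordinary. All these bags have at most $w-4$ atoms, and the last one is the whole side. This is a $w$-layout.

Let $|X|\le w$, let $J$ be the set of centres outside $X$, and put $j=|J|\ge1$. Then $X$ has at most $j-1$ atoms in the sides. Call side $i$ \emph{good} for $X$ if it contains at most $j/(10D)$ atoms of $X$ and $|S_i\cap J|\le j/10$. Fewer than $10D+10=R/3$ sides fail to be good. After deleting $X$, a good side has a component missing at most $j/10$ of its atoms, and this component is adjacent to at least $4j/5$ centres in $J$. So the large components of all good sides lie in one component of $H-X$, which we take as $\beta(X)$.

Any three sets have a common good side. Their large components in it together miss at most $3(w+1)/10<w-5$ atoms, so they have a common atom. In particular, for $Y\subseteq X$ the connected set $\beta(X)$ avoids $Y$ and meets $\beta(Y)$, so it lies in $\beta(Y)$.
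\end{proof}

Let $\Gamma$ be the parity system on this graph. Then $q=O(1)$, $\kappa=O(w)$, and $T$ has height $O(w)$. Take $m=\lfloor n/(6\kappa q^3)\rfloor$ and the first set $\Omega$ of Lemma~\ref{count}. If $m\ge1$, then
\begin{equation}\label{final}
\frac1{8\delta}\ \ge\ \frac{4^{-\kappa}}{8}\Bigl(\frac{n}{48\kappa q^4}\Bigr)^w\ \ge\ \Bigl(\frac{\gamma n}{w}\Bigr)^w
\end{equation}
for a small enough absolute constant $\gamma>0$. If $m=0$, then $\gamma n/w\le1$ for small $\gamma$, and the formula $x\land\overline x$ will do. With Lemmas~\ref{upper}, \ref{reslb} and~\ref{haven}, this proves Theorem~\ref{main} for resolution.

\section{Algebraic and semialgebraic proof systems}\label{alg}

Lemma~\ref{restrict} applies to monomials as it stands. For each remaining proof system we therefore need only a constraint system that rules out tame refutations.

A \emph{noisy clique} is an unsatisfiable Tseitin system on $K_{w+1}$ with the same noise set $A$ on all edges, where $A-A$ generates $G$. Such a system becomes a product once any atom $v$ is left out. The coordinates $y_{u,e}$ with $v\notin e$ are free and determine the value of $u$. So an assignment to the atoms other than $v$ is an arbitrary choice of a pair in $G\times G$ for each edge not meeting $v$.

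\subsection{Lower bound on degree for polynomial calculus resolution}

Fix a noisy clique and a field $\F$. Let $V_v$ be the space of $\F$-valued functions of a total assignment that do not depend on atom $v$. Let $I_v\subseteq V_v$ consist of those that vanish whenever all constraints not involving $v$ are satisfied. Put $W=\sum_vI_v$.

\begin{lemma}\label{distrib}
For every nonempty set $Y$ of atoms, $W\cap\sum_{u\in Y}V_u=\sum_{u\in Y}I_u$. In particular $1\notin W$.
\end{lemma}

\begin{proof}
We first show that for $v\notin Y$,
\begin{equation}\label{step}
I_v\cap\sum_{u\in Y}V_u\ \subseteq\ \sum_{u\in Y}I_u .
\end{equation}
Let $K\subseteq\F^{G\times G}$ be the space of functions vanishing on all $(y,y')$ with $y+y'\in A$. These pairs form a connected bipartite graph, since $A-A$ generates $G$. Hence the only function of the form $f(y)+f'(y')$ in $K$ is zero. So $\F^{G\times G}$ has a basis that includes a basis of the functions of $y$, a basis of the functions of $y'$ (the two sharing the constant $1$), and a basis of $K$.

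By the product structure, $V_v$ is a tensor product of copies of $\F^{G\times G}$, one for each edge not meeting $v$. Consider the product basis. The space $I_v$ is spanned by the basis elements with at least one factor in $K$. For $u\ne v$, the space $V_v\cap V_u$ is spanned by the basis elements whose factors on the edges at $u$ depend only on the other endpoint. Intersection distributes over sums of subspaces spanned by parts of one basis. Moreover, a function in $V_v\cap\sum_{u\in Y}V_u$ lies in $\sum_{u\in Y}(V_v\cap V_u)$, as one sees by fixing the value of $v$. So the left side of \eqref{step} equals $\sum_{u\in Y}(I_v\cap V_u)$.

Any solution of the constraints involving neither $u$ nor $v$ extends to a solution of those not involving $v$. Hence $I_v\cap V_u\subseteq I_u$, and \eqref{step} follows.

Now let $f\in W\cap\sum_{u\in Y}V_u$. Write $f=\sum_{u\in Y'}f_u$ with $f_u\in I_u$ and $Y'\supseteq Y$ minimal. If $v\in Y'\setminus Y$, then $f_v\in\sum_{u\in Y'\setminus\{v\}}V_u$, and \eqref{step} lets us remove $v$ from $Y'$. Thus $Y'=Y$. Finally, $W\cap V_u=I_u$, and $1\notin I_u$ because the constraints not involving $u$ are satisfiable.
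\end{proof}

The domains of a noisy clique are exponentially large. To shrink them we spread each atom over several. Say that $\Gamma$ \emph{refines} a noisy clique if its atoms are partitioned into $w+1$ \emph{rows}, one for each clique atom, and each value of a clique atom determines values for the atoms of its row. We require that, under this substitution, each constraint of $\Gamma$ either always holds or follows from one clique constraint. A noisy clique refines itself.

\begin{lemma}\label{pcrlb}
If $\Gamma$ refines a noisy clique, then for every $\omega\in\Omega$, every PCR refutation of $F$ contains a monomial that is not tame.
\end{lemma}

\begin{proof}
Suppose that all monomials are tame. Through $\omega$ and the substitution, each line becomes a function of an assignment to the clique. We show by induction that all lines lie in $W$, contradicting $1\notin W$.

The polynomials $x^2-x$ and $1-x-\overline x$ become zero. The monomial of a clause is either dead, or its scope misses the row of some clique atom $v$. In the latter case it lies in $I_v$, by (S) and by (E) for the clique. Linear combinations preserve $W$.

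Suppose that $xP$ is derived from $P\in W$. Let $Y$ be the set of clique atoms whose rows avoid the scope of $x$. It is nonempty, since this scope has at most two atoms. For each monomial $M$ of $P$, the monomial $xM$ occurs in the refutation. If $x$ has become constant there is nothing to prove. Otherwise tameness of $xM$ means that $M$ is dead or lies in $V_u$ for some $u\in Y$. By Lemma~\ref{distrib}, $P\in\sum_{u\in Y}I_u$. Since $x\in V_u$ for every $u\in Y$, also $xP\in\sum_{u\in Y}I_u\subseteq W$.
\end{proof}

\begin{lemma}\label{refine}
For every $w\ge3$ there is an unsatisfiable constraint system that refines a noisy clique and has a $w$-layout, with $\kappa,q\le w^{O(1)}$.
\end{lemma}

\begin{proof}
Take the noisy clique with $G$ cyclic of order $\binom{w+1}2+2$, with $A=\{0,1\}$, and with total charge $-1$. For $w<21$ use this system itself.

Otherwise call its atoms centres, make four of them special, and choose disjoint sets $S_1,S_2,S_3$ of six ordinary centres each. Assign each pair of centres to some $i\le3$ such that it avoids $S_i$. Remove all edges, and process the pairs in a fixed order. Each centre has three paths, initially empty, hanging from it. For a pair $uv$ assigned to $i$, append a new atom to the $i$th path of $u$ and another to the $i$th path of $v$, and join the two by an edge with noise set $A$. Path edges have noise set $\{0\}$, new atoms have charge $0$, and centres keep their charges.

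Each centre is paired with a member of every $S_i$, so at least two of its paths are nonempty. All degrees are therefore $2$ or $3$, and $q\le|G|^2$. This Tseitin system is unsatisfiable, as the total charge and the sum of the noise sets are unchanged.

The row of $u$ is $u$ with its paths. Given a value $(y_{u,e})_e$ of the clique atom, put its coordinates on the edges leaving the row. The row is a tree, so working from the leaves towards $u$ determines values for its atoms that satisfy the path edges. The sum at $u$ is $\sum_ey_{u,e}=c_u$, as required. Hence the system refines the clique.

The root bag consists of the ordinary centres. Branch $i$ deletes $S_i$ and then follows the pairs assigned to $i$. It adds each new atom and then deletes its predecessor on the path, unless that is special. From then on a bag has at most one atom from each of $w-5$ rows, plus one during a step. This is a $w$-layout with $O(w^2)$ nodes.
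\end{proof}

\subsection{Lower bound on rank for Lasserre}

Call local distributions \emph{positive} if $L(Q^2)\ge0$ whenever $Q=\sum_if_i$, where $f_i$ depends only on a set $X_i$ of atoms and $|X_i\cup X_j|\le w$ for all $i,j$. For large $w$ we use the argument of Grigoriev~\cite{Gri} and Schoenebeck~\cite{Sch}. A strong haven lets it run with no loss in the number of atoms.

\begin{lemma}\label{strong}
If the haven is strong, the local distributions of Lemma~\ref{haven} are positive.
\end{lemma}

\begin{proof}
Regard $f_i$ as a function of the labels of the edges meeting $X_i$, extended arbitrarily to labellings with a wrong sum at an atom of $X_i$. Expand it as $\sum_S\widehat f_i(S)\chi_S$ in the $\pm1$-valued characters of these edges. For $z\in\beta(X_i\cup X_j)$ we have
\[
L(f_if_j)=\sum_{S,S'}\widehat f_i(S)\widehat f_j(S')\,\E_{\pi_z}[\chi_S\chi_{S'}].
\]
Each expectation is independent of the choice of $z$, by path flipping. It suffices to show that the matrix $B$ of these expectations, indexed by the pairs $(i,S)$, is positive semidefinite.

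An entry is zero unless $\chi_S$ and $\chi_{S'}$ agree on the cycle space, so $B$ is block diagonal. Within a block, $\chi_S\chi_{S'}$ is constant on the support of $\pi_z$. For three indices $\xi,\xi',\xi_0$ of one block, the strong haven supplies a single $z$ that computes all three entries between them. Hence $B_{\xi\xi'}=B_{\xi\xi_0}B_{\xi'\xi_0}$. Fixing $\xi_0$ exhibits the block as the outer product of a vector with itself.
\end{proof}

For small $w$ there is no room for the expanders. We use noise of small bias~\cite{NN} and an approximately orthogonal decomposition, in the spirit of the approximate Efron-Stein decompositions of~\cite{GLL}.

\begin{lemma}\label{bias}
For every $w\ge3$ there is a noisy clique with positive local distributions.
\end{lemma}

\begin{proof}
Let $\varepsilon=2^{-(w+1)}$ and $G=\Z_2^d$. Let $\nu$ be the empirical distribution of $k=2(d+1)/\varepsilon^2$ independent uniform elements of $G$. By Hoeffding's inequality, the probability that $|\E_\nu\chi|>\varepsilon$ for some nontrivial character $\chi$ is at most $2^{d+1}e^{-(d+1)}<1$. Fix $\nu$ for which this does not happen, and let $A$ be its support. No nontrivial character is constant on $A$, so $A-A$ generates $G$. For large $d$ we have $k^{\binom{w+1}2}<2^d$, so we can choose a total charge outside the sum of the noise sets.

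For $|X|\le w$ pick an atom $v\notin X$. Independently for each edge not meeting $v$, choose the pair $(y,y+y')$ with $y$ uniform and $y'\sim\nu$. Let $\mu_X$ be the marginal on $X$. Its density with respect to the uniform distribution is $\prod|G|\,\nu(y_{u,e}+y_{u',e})$, with the product over the edges $e=uu'$ inside $X$. This does not depend on $v$, so we have local distributions. Write $\|f\|^2=L(f^2)$.

Call a function $f$ of $X$ \emph{pure on $X$} if $\E_{\mu_X}[f\mid Z]=0$ for all $Z\subsetneq X$. By orthogonal projection and induction on $|X|$, every function of $X$ is a sum of functions pure on subsets of $X$. We claim that if $f$ and $f'$ are pure on distinct sets $X$ and $X'$ with $|X\cup X'|\le w$, then
\begin{equation}\label{orth}
|L(ff')|\le\varepsilon\|f\|\,\|f'\| .
\end{equation}

Let $Z=X\cap X'$. By symmetry assume $Z\ne X$. Use the sampling above with $v\notin X\cup X'$, and condition on the values of $Z$; the edges remain independent. Let $\xi$ and $\xi'$ be the coordinates that $X\setminus Z$ and $X'\setminus Z$ hold on the edges between these two sets. Their other random coordinates lie on two disjoint sets of edges. They can thus be averaged out of $f$ and $f'$ separately, without increasing second moments. This leaves a function of $\xi$ with mean zero and a function of $\xi'$. The vector $\xi$ is uniform, and $\xi'$ is $\xi$ plus independent noise whose nontrivial Fourier coefficients are at most $\varepsilon$ in absolute value. Fourier expansion gives \eqref{orth} conditionally on $Z$, and averaging with the Cauchy-Schwarz inequality gives \eqref{orth} itself.

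Given $Q$ as in the definition of positivity, write $Q=\sum_Xf_X$ with $f_X$ pure on $X$, where each $X$ is a subset of some $X_i$. Any two of these sets have a union of size at most $w$, and there are at most $2^{w+1}$ of them. Therefore
\[
L(Q^2)\ge\sum_X\|f_X\|^2-\varepsilon\sum_{X\ne X'}\|f_X\|\,\|f_{X'}\|\ge(1-\varepsilon2^{w+1})\sum_X\|f_X\|^2=0.\qedhere
\]
\end{proof}

\subsection{Size bounds for PCR, Sherali-Adams and Lasserre refutations}

\begin{lemma}\label{soslb}
If $\Gamma$ has positive local distributions, then every Sherali-Adams or Lasserre refutation of $F$ has size at least $1/(8\delta)$.
\end{lemma}

\begin{proof}
Read \eqref{sos} as an identity of functions on Boolean assignments. The summands with $P_k=\pm(y^2-y)$ or $\pm(1-x-\overline x)$ vanish. Every other $P_k$ is a combination $\sum_\sigma c_\sigma\sigma$ of at most eight conjunctions, one for each assignment to its variables. Here $c_\sigma\ge0$ unless $\sigma$ is the negation of a clause of $F$. Consider all conjunctions $M_k\sigma M'M''$, where $M',M''$ are monomials of $Q_k$. By \eqref{measure}, if the refutation is smaller than claimed, some $\omega$ makes them all tame.

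If $\sigma$ negates a clause, then $L(M_k\sigma Q_k^2)=0$ by \eqref{zero}. Otherwise write $M_k\sigma Q_k^2=(M_k\sigma Q_k)^2$, and drop the dead conjunctions from the expansion of $M_k\sigma Q_k$. The product of two remaining ones is not dead, so their scopes have a union of size at most $w$. Positivity gives $L(M_k\sigma Q_k^2)\ge0$. Summing, we get $-1=L(-1)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $w\ge w_0$ let $\Gamma$ be the parity system on the graph of Lemma~\ref{graph}. For the finitely many $w<w_0$ let it be the system of Lemma~\ref{bias}. In both cases $q=O(1)$, $\kappa=O(w)$, and $\Gamma$ has positive local distributions, by Lemma~\ref{strong} or Lemma~\ref{bias}. Choose $m$ and $\Omega$ as for \eqref{final}, treating $m=0$ as there. Lemmas~\ref{count} and~\ref{upper} give the size of the formula and the first item. Lemmas~\ref{reslb} and~\ref{soslb} with \eqref{final} give the second.
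\end{proof}

\begin{proof}[Proof of Theorem~\ref{pcr}]
Take the system of Lemma~\ref{refine}, let $m=\lfloor n/(6\kappa q^3w)\rfloor$, and let $\Omega$ contain all seeds. If $m=0$ the claim is trivial for large $C$. Otherwise Lemmas~\ref{count} and~\ref{upper} give the upper bounds. By Lemmas~\ref{restrict} and~\ref{pcrlb}, the number of distinct monomials in a refutation is at least
\[
\frac1\delta\ge\Bigl(\frac{m}{4q\kappa}\Bigr)^w\ge\Bigl(\frac{n}{48\kappa^2q^4w}\Bigr)^w\ge\Bigl(\frac n{w^C}\Bigr)^w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Take the noisy clique of Lemma~\ref{bias}, with $m$ and $\Omega$ as for \eqref{final}. Since $w$ is fixed, $1/\delta=\Omega(n^w)$. Lemmas~\ref{reslb}, \ref{pcrlb} and~\ref{soslb} all apply and, with Lemma~\ref{restrict}, give the lower bounds. The upper bounds follow from Lemma~\ref{upper}, the count of clauses, and the simulations recalled in Section~\ref{prelim}.
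\end{proof}

\section{Concluding remarks}\label{concl}

For all $3\le w\le n$, the worst-case size of refuting a $3$-CNF formula of refutation width $w$ lies between $(\Omega(n/w))^w$ and $(O(n/w))^w$ in resolution, Sherali-Adams and Lasserre. Three questions remain.

For PCR our base is $n/w^{O(1)}$, so Theorem~\ref{pcr} says nothing once $w\ge n^{1/C}$. The loss arises because the noisy clique has quadratically many edges, and the group must be large enough to absorb the noise on all of them. A system with bounded domains and $\kappa=O(w)$ that satisfies the conclusion of Lemma~\ref{pcrlb} would give $(\Omega(n/w))^w$.

Our Lasserre bound charges a square for the products of its monomials. If $Q^2$ is charged only for the monomials of $Q$, as in~\cite{AH}, then \eqref{measure} yields only the square root of our bound. We do not know the right exponent for that measure.

Finally, our formulas have $O(n^2)$ clauses, whereas those of~\cite{ALN} have $O(wn)$. The quadratic number comes from adding two counters. Can formulas with linearly many clauses and constant refutation width $w$ require size $\Omega(n^w)$?

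\end{document}
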